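\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cen}{\mathfrak{c}}
\newcommand{\bfi}{\bfseries\itshape}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\paragraph}[1]{\vspace*{0.1in}\noindent\textbf{#1}}
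\allowdisplaybreaks

\title{Integration and Curvature of Discrete Connections on Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A discrete connection on a principal bundle has a derivative, which is a continuous connection, and a curvature, which is a group-valued function of three points. It is shown, for an arbitrary Lie group, that these two objects determine the discrete connection, and the pairs that occur are characterized. Near the diagonal, they are the pairs that satisfy a first-order Bianchi identity and a compatibility condition between the two curvatures. On a prescribed domain with connected slices, the only further obstruction is the holonomy of explicit flat bundles. This solves the integration problem of Fern\'andez and Kordon, whose version with prescribed curvature had been settled for flat connections and for abelian groups. The curvature is then prescribed by itself. A function of three points is locally a discrete curvature exactly when it satisfies an algebraic identity in which no connection appears, and the global problem is reduced to a Maurer--Cartan equation in its centralizer. When the Lie algebra has no center, a generic discrete connection is determined by its curvature alone.
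\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Discrete mechanics replaces a velocity by a pair of nearby configurations. When the configuration space is a principal bundle $\pi:Q\to S$ with group $G$, reducing a discrete system requires a rule for separating such a pair into a change of shape and a group displacement. Rules of this kind, called discrete connections, were introduced by \cite{LMW2005}.

Their central result is that a discrete connection can be described equivalently by a horizontal space, by a $G$-valued $1$-form, by a horizontal lift, or by a splitting of the discrete Atiyah sequence. These equivalences were given a precise form, with attention to domains, by \cite{FZ2013} and \cite{FJZ2022}. The purpose of this paper is to add a representation of a different kind, whose data are the continuous limit and the curvature of the discrete connection. Unlike the earlier ones, these data are subject to integrability conditions, and the main task is to find them.

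\paragraph{The Integration Problem.}
Differentiating a discrete connection along the diagonal gives a continuous connection \citep[\S5.2]{LMW2005}. \cite{FK2025} asked whether every connection arises in this way, what the set of its integrals looks like, and which constraints single out one integral. They proved that a flat connection has a unique germ of flat integral, using the local Lie theory of \cite{CMS2020}. They constructed integrals from suitable retractions, which exist, for instance, when $G$ is the product of a compact group and a vector space. For abelian $G$, they proved existence and uniqueness of an integral with a prescribed compatible discrete curvature. They left the general problem open.

Theorem~\ref{thm:main} solves the problem with prescribed curvature for every Lie group and every principal bundle, on any domain with connected slices. Corollary~\ref{cor:germs} is the resulting statement for germs. Compatibility of the two curvatures no longer suffices when $G$ is nonabelian (Example~\ref{ex:line}), and has to be supplemented by a Bianchi identity that is affine in the continuous connection. The questions that do not involve curvature are easier, and are answered in \S\ref{subsec:integrals}.

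\paragraph{Prescribed Curvature.}
One may also ask which functions of three points are curvatures of some discrete connection. For continuous nonabelian connections, the corresponding question is a delicate problem in partial differential equations \citep{DT1987}, and gauge-inequivalent connections can have the same curvature \citep{WY1975}. The discrete problem behaves better. Theorems~\ref{thm:product} and~\ref{thm:global} show that local existence is equivalent to a pointwise algebraic condition, with no assumption of analyticity, constant rank, or genericity, and that local solutions are unique up to gauge. They also describe the global solutions. For groups such as $\SO(3)$ and $\SE(3)$, the curvature of a generic discrete connection determines it completely (Theorem~\ref{thm:generic}).

\paragraph{Related Work.}
We use the discrete curvature of \cite{FJZ2021,FJZ2022}. On vector bundles, discrete connections appear under the name of direct connections, and \cite{KT2007} computed the underlying connection and its curvature in that setting. The map $\lambda$ below is the degree-two van Est map (see, for example, \cite{Crainic2003}), applied to a nonabelian cochain. The four-point Bianchi identity is well known as a necessary condition; see \cite{Kock1996}. The reduction of an existence problem to a centralizer follows the pattern of the theory of nonabelian extensions of \cite{EM1947}. Our contribution lies in the sufficiency, uniqueness, and regularity statements.

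\section{Connections and Gauge Transformations}

We begin by fixing conventions and recalling some standard facts, for which \cite{KN1963} is a reference. Throughout, $G$ is a Lie group with Lie algebra $\g$, acting on $Q$ on the left, and $\pi:Q\to S$ is a principal $G$-bundle over a connected manifold of dimension $n\geq1$. Manifolds are Hausdorff and second countable. The group need not be compact or connected. Translates of tangent vectors to $G$ are written as products, as in $\dot g g^{-1}$.

\paragraph{Curvature.}
A connection is a $1$-form $\A:TQ\to\g$ with $\A(\xi_Q)=\xi$ and $\A\circ TL_g=\Ad_g\circ\A$. Its curvature is
\[
\B(X,Y)=d\A(X,Y)-[\A(X),\A(Y)].
\]
A $\g$-valued form on $Q$ is {\bfi tensorial} if it is equivariant and vanishes whenever one argument is vertical. Its value at $q$ may then be evaluated on vectors tangent to $S$ at $\pi q$. If $\alpha$ is a tensorial $1$-form, the connection $\A+\alpha$ has curvature
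\begin{equation}\label{eq:shift}
\B+d^{\A}\alpha-[\alpha,\alpha],
\end{equation}
where $[\alpha,\alpha](X,Y)=[\alpha(X),\alpha(Y)]$, and
\[
d^\A\alpha(X,Y)=d\alpha(X,Y)-[\A(X),\alpha(Y)]-[\alpha(X),\A(Y)].
\]

\paragraph{Gauge Transformations.}
A smooth map $u:Q\to G$ with $u(gq)=gu(q)g^{-1}$ defines a gauge transformation $\psi(q)=u(q)q$. We have
\begin{equation}\label{eq:gauge}
\psi^*\A=du\,u^{-1}+\Ad_u\A,
\end{equation}
and the curvature of $\psi^*\A$ is $\Ad_u\B$.

\paragraph{Parallel Trivializations.}
A trivialization over an open set $V\subset S$ is a smooth map $\varphi:\pi^{-1}(V)\to G$ with $\varphi(gq)=g\varphi(q)$. The form $d\varphi\,\varphi^{-1}$ is a flat connection, and $\varphi$ is called {\bfi parallel} for this connection. It is constant along horizontal curves.

Suppose that $V$ is connected. A flat connection over $V$ has a parallel trivialization if and only if its holonomy is trivial, which is always so when $V$ is simply connected. Two parallel trivializations differ by right multiplication by a constant.

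\section{Discrete Connections and Discrete $2$-Forms}

In this section we recall the two objects attached to a discrete connection. We then show that any candidate for the curvature produces a family of continuous connections, on which the rest of the paper is based.

\subsection{Derivative and Curvature}

A {\bfi domain} is an open set $U\subset S\times S$ containing the diagonal. Its {\bfi slices} are the open sets $U_z=\{x\mid (x,z)\in U\}$. We put
\[
U^{(3)}=\{(x,y,z)\mid (x,y),(y,z),(x,z)\in U\}.
\]
Thus $(x,y,z)\in U^{(3)}$ means that $(y,z)\in U$ and $x\in U_y\cap U_z$. A domain with connected slices is connected.

\begin{definition}
A \textbf{discrete connection} on $U$ is a smooth map $\A_d:(\pi,\pi)^{-1}(U)\to G$ such that
\[
\A_d(q,q)=e,\qquad \A_d(gq,hr)=h\,\A_d(q,r)\,g^{-1}.
\]
Its \textbf{derivative} is the connection $\A_q=D_2\A_d(q,q)$, and $\A_d$ is called an \textbf{integral} of $\A$. Its \textbf{curvature} is the function
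\begin{equation}\label{eq:curv}
b(q;y,z)=\A_d(q,s)^{-1}\A_d(r,s)\,\A_d(q,r),\qquad (\pi q,y,z)\in U^{(3)},
\end{equation}
where $r$ and $s$ are any points over $y$ and $z$.
\end{definition}

The choice of $r$ and $s$ does not affect \eqref{eq:curv}. Differentiating $\A_d(q,q)=e$ gives $D_1\A_d(q,q)=-\A_q$. The evident properties of a curvature are collected in the next definition.

\begin{definition}
A \textbf{discrete $2$-form} on $U$ is a smooth $G$-valued function $b(q;y,z)$, defined for $(\pi q,y,z)\in U^{(3)}$, such that
\[
b(gq;y,z)=g\,b(q;y,z)\,g^{-1},\qquad b(q;\pi q,z)=e,\qquad b(q;y,y)=e.
\]
\end{definition}

We write $d_1b$, $D_2b$ and $D_3b$ for the differentials of $b$ in its three arguments. The word {\bfi germ} always refers to a germ along the whole diagonal of $S^2$ or $S^3$.

\subsection{Structures Derived from a Discrete $2$-Form}

Let $b$ be a discrete $2$-form on $U$, and let $\A$ be a connection with curvature $\B$.

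\paragraph{Slice Connections.}
For $z\in S$, define a $1$-form on $\pi^{-1}(U_z)$ by
\begin{equation}\label{eq:Gamma}
\Gamma^z_q(v)=d_1b(q;y,z)(v)\big|_{y=\pi q}=-D_2b(q;\pi q,z)(\pi_*v).
\end{equation}
The two expressions agree, and lie in $\g$, because $b(q;\pi q,z)=e$. The second shows that $\Gamma^z$ is tensorial. Hence
\[
\A^z=\A+\Gamma^z
\]
is a connection over $U_z$ that depends smoothly on $z$. We call it a {\bfi slice connection}, and denote its curvature by $\B^z$.

\paragraph{Infinitesimal Part.}
For $X,Y\in T_xS$ and $\pi q=x$, put
\[
\lambda(b)_q(X,Y)=\bigl(\partial_y^X\partial_z^Y-\partial_y^Y\partial_z^X\bigr)\log b(q;y,z)\big|_{y=z=x},
\]
where $\partial_y^X$ denotes differentiation in $y$ along $X$. This defines a tensorial $2$-form.

\begin{lemma}\label{lem:center}
If $\pi q=z$, then $\A^z_q=\A_q$ and $\B^z_q=\B_q-\lambda(b)_q$.
\end{lemma}

\begin{proof}
Let $x=\pi q$. From $b(q;x,\cdot)=e$ we get $D_3b(q;x,x)=0$, and then $b(q;y,y)=e$ gives $D_2b(q;x,x)=0$. So $\Gamma^x_q=0$, and \eqref{eq:shift} reduces to $\B^x_q=\B_q+(d\Gamma^x)_q$.

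Choose coordinates on $S$ and a local section $\tau$ through $q$, and put $\ell(x,y,z)=\log b(\tau(x);y,z)$. Then $\tau^*\Gamma^z=\sum_j\gamma_j(x,z)\,dx^j$, with $\gamma_j(x,z)=-(\partial_{y^j}\ell)(x,x,z)$. Since $\gamma_j(x,x)=0$, on the diagonal we have
\[
\partial_{x^i}\gamma_j=-\partial_{z^i}\gamma_j=\partial_{z^i}\partial_{y^j}\ell .
\]
Antisymmetrizing in $i$ and $j$ gives $\partial_{x^i}\gamma_j-\partial_{x^j}\gamma_i=-\lambda(b)(\partial_i,\partial_j)$, as required.
\end{proof}

\paragraph{Bianchi Identity.}
For $(y,z)\in U$, the formula $\psi_{yz}(q)=b(q;y,z)q$ defines a gauge transformation over $U_y\cap U_z$.

\begin{definition}
The pair $(\A,b)$ satisfies the \textbf{Bianchi identity} on $U$ if, for all $(\pi q,y,z)\in U^{(3)}$, and with $b=b(q;y,z)$,
\begin{equation}\label{eq:bianchi}
d_1b\;b^{-1}=\A^z_q-\Ad_b\A^y_q .
\end{equation}
\end{definition}

By \eqref{eq:gauge}, this says that $\psi_{yz}^*\A^y=\A^z$. It can also be written as
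\begin{equation}\label{eq:affine}
\A_q-\Ad_b\A_q=d_1b\;b^{-1}-\Gamma^z_q+\Ad_b\Gamma^y_q .
\end{equation}
The right-hand side involves only $b$ and its first derivatives. So the identity is a pointwise affine condition on $\A$.

The following lemma shows that a condition imposed only on the diagonal controls the curvature of every slice connection.

\begin{lemma}\label{lem:defect}
Suppose that $(\A,b)$ satisfies the Bianchi identity on $U$, and let $\Phi=\B-\lambda(b)$. Then $\B^z=\Phi$ over all of $U_z$, for every $z$. Moreover,
\[
\Ad_{b(q;y,z)}\Phi_q=\Phi_q\qquad\text{for all }(\pi q,y,z)\in U^{(3)}.
\]
\end{lemma}

\begin{proof}
Taking curvatures in $\psi_{yz}^*\A^y=\A^z$ gives
\[
\B^z_q=\Ad_{b(q;y,z)}\B^y_q .
\]
If $\pi q\in U_z$, we may take $y=\pi q$. Then $b(q;y,z)=e$, and $\B^y_q=\Phi_q$ by Lemma~\ref{lem:center}. This proves the first claim. Substituting it in the displayed equation proves the second.
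\end{proof}

\paragraph{Glued Flat Bundles.}
Assume that the Bianchi identity holds and that $\lambda(b)=\B$. All slice connections are then flat. For $(y,z)\in U$, glue $(\pi^{-1}(U_z),\A^z)$ to $(\pi^{-1}(U_y),\A^y)$ by means of $\psi_{yz}$. The result is a principal bundle with a flat connection,
\[
E_{yz}\longrightarrow U_y\cup U_z .
\]
A parallel trivialization of $E_{yz}$ consists of trivializations $\varphi$ over $U_y$ and $\varphi'$ over $U_z$, parallel for $\A^y$ and $\A^z$ respectively, such that
\begin{equation}\label{eq:glue}
\varphi'(q)=b(q;y,z)\,\varphi(q)\qquad\text{over }U_y\cap U_z .
\end{equation}
In particular, $E_{zz}$ is $\pi^{-1}(U_z)$ with the connection $\A^z$.

\section{Representation by Derivative and Curvature}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $U$ be a domain with connected slices, $\A$ a connection with curvature $\B$, and $b$ a discrete $2$-form on $U$. There is a discrete connection on $U$ with derivative $\A$ and curvature $b$ if and only if the following conditions hold.
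\begin{enumerate}
\item The pair $(\A,b)$ satisfies the Bianchi identity \eqref{eq:bianchi} on $U$.
\item $\lambda(b)=\B$.
\item For every $(y,z)\in U$, the flat bundle $E_{yz}$ has trivial holonomy.
\end{enumerate}
The third condition follows from the first two if the sets $U_y\cup U_z$, for $(y,z)\in U$, are simply connected.

On any connected domain, whether or not its slices are connected, there is at most one discrete connection with given derivative and curvature.
\end{theorem}

Necessity and uniqueness are proved in \S\ref{subsec:necessity}, and sufficiency in \S\ref{subsec:sufficiency}.

\subsection{Pairs from Discrete Connections}\label{subsec:necessity}

Let $\A_d$ be a discrete connection on an arbitrary domain $U$, with derivative $\A$ and curvature $b$. For $r\in Q$, the map
\[
\varphi_r(q)=\A_d(q,r)^{-1}
\]
is a trivialization over $U_{\pi r}$.

\begin{proposition}\label{prop:necessity}
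The trivialization $\varphi_r$ is parallel for $\A^{\pi r}$, and conditions (1)--(3) of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Since $\varphi_{hr}=\varphi_rh^{-1}$, the flat connection $\theta^y=d\varphi_r\,\varphi_r^{-1}$ depends only on $y=\pi r$. At a point $q$ over $y$ we may take $r=q$, and we find $\theta^y_q=-D_1\A_d(q,q)=\A_q$. Equation \eqref{eq:curv} reads
\begin{equation}\label{eq:bphi}
b(q;y,z)=\varphi_s(q)\,\A_d(r,s)\,\varphi_r(q)^{-1}.
\end{equation}
Differentiating in $q$ gives $d_1b\;b^{-1}=\theta^z-\Ad_b\theta^y$. Setting $y=\pi q$ in this equation yields $\Gamma^z_q=\theta^z_q-\A_q$. Thus $\theta^z=\A^z$, which proves the first assertion and condition (1).

Since $\A^z$ is flat, Lemma~\ref{lem:center} gives condition (2). Finally, by \eqref{eq:bphi}, the trivializations $\varphi=\varphi_r$ and $\varphi'=\varphi_s\A_d(r,s)$ satisfy \eqref{eq:glue}, which gives condition (3).
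\end{proof}

\paragraph{Reconstruction.}
The discrete connection can be recovered from $(\A,b)$ by solving an ordinary differential equation in $G$.

\begin{proposition}\label{prop:reconstruct}
Let $(x(t),y(t))$ be a smooth path in $U$ with $x(0)=y(0)$. Let $q(t)$ and $r(t)$ be $\A$-horizontal lifts of $x(t)$ and $y(t)$, with $q(0)=r(0)$. Then $k(t)=\A_d(q(t),r(t))$ is the solution of
\begin{equation}\label{eq:reconstruct}
k^{-1}\dot k=D_2b(q;x,y)\,\dot x-D_3b(q;y,y)\,\dot y,\qquad k(0)=e .
\end{equation}
Consequently, if $U$ is connected, then $\A$ and $b$ determine $\A_d$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:necessity} and \eqref{eq:Gamma},
\[
k^{-1}D_1\A_d(q,r)\,\dot q=-\A^y(\dot q)=-\Gamma^y(\dot q)=D_2b(q;x,y)\,\dot x .
\]
Differentiating \eqref{eq:curv} in $s$, at $s=r$ and in the direction $\dot r$, gives
\[
D_3b(q;y,y)\,\dot y=-k^{-1}D_2\A_d(q,r)\,\dot r+\Ad_{k^{-1}}\A(\dot r),
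\]
and the last term vanishes. These two equations give \eqref{eq:reconstruct}. If $U$ is connected, every point of $U$ is the endpoint of such a path. So $\A_d$ is determined at one pair over each point of $U$, and then everywhere by equivariance.
\end{proof}

\subsection{Discrete Connections from Pairs}\label{subsec:sufficiency}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Assume conditions (1)--(3). By condition (3) with $y=z$, each slice connection has a parallel trivialization. Since the slices are connected, for each $r\in Q$ there is a unique trivialization $\varphi_r$ over $U_{\pi r}$ that is parallel for $\A^{\pi r}$ and satisfies $\varphi_r(r)=e$. Define
\[
\A_d(q,r)=\varphi_r(q)^{-1}.
\]
Uniqueness gives $\varphi_{hr}=\varphi_rh^{-1}$. Hence $\A_d(gq,hr)=h\A_d(q,r)g^{-1}$, and clearly $\A_d(q,q)=e$.

\emph{Smoothness.} Fix $(x_0,y_0)\in U$ and a smooth path in $U_{y_0}$ from $y_0$ to $x_0$. By moving its ends in coordinate charts, embed it in a smooth family of paths $c_{x,y}$ from $y$ to $x$, defined for $(x,y)$ near $(x_0,y_0)$. Since $U$ is open and the parameter interval is compact, $c_{x,y}$ lies in $U_y$ when $(x,y)$ is close enough to $(x_0,y_0)$. For $r$ over $y$, let $p(x,r)$ be the endpoint of the $\A^y$-horizontal lift of $c_{x,y}$ that starts at $r$. It depends smoothly on $(x,r)$, and $\varphi_r(p(x,r))=e$. Therefore
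\[
q=\varphi_r(q)\,p(\pi q,r),
\]
which shows that $\varphi_r(q)$ is smooth in $(q,r)$.

\emph{Derivative.} By Lemma~\ref{lem:center},
\[
D_2\A_d(r,r)=-D_1\A_d(r,r)=(d\varphi_r)_r=\A^{\pi r}_r=\A_r .
\]

\emph{Curvature.} Let $r$ and $s$ lie over $y$ and $z$, where $(y,z)\in U$. Take a parallel trivialization $(\varphi,\varphi')$ of $E_{yz}$. After multiplying both maps on the right by one constant, we have $\varphi=\varphi_r$. Also $\varphi'=\varphi_s\kappa$ for some $\kappa\in G$. The point $y$ lies in $U_y\cap U_z$, and \eqref{eq:glue} at $q=r$ gives $\varphi_s(r)\kappa=e$. So $\kappa=\A_d(r,s)$. For an arbitrary $q$ over $U_y\cap U_z$, equation \eqref{eq:glue} now becomes
\[
b(q;y,z)=\varphi_s(q)\,\kappa\,\varphi_r(q)^{-1}=\A_d(q,s)^{-1}\A_d(r,s)\,\A_d(q,r).\qedhere
\]
\end{proof}

The holonomy condition disappears when the domain may be shrunk.

\begin{corollary}\label{cor:germs}
For every Lie group $G$ and every principal $G$-bundle, taking the derivative and the curvature is a bijection from germs of discrete connections onto the set of pairs $(\A,b)$, where $\A$ is a connection and $b$ is a germ of discrete $2$-form, such that \eqref{eq:bianchi} holds near the diagonal and $\lambda(b)=\B$.
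\end{corollary}

\begin{proof}
Give $S$ a Riemannian metric. If $\rho:S\to(0,\infty)$ is continuous and sufficiently small, the slices of
\[
U=\{(x,z)\mid \dist(x,z)<\rho(z)\}
\]
are contractible, strongly convex balls. For $(y,z)\in U$, the set $U_y\cap U_z$ is nonempty and convex, so $U_y\cup U_z$ is simply connected by van Kampen's theorem. By decreasing $\rho$, we can place $U$ and $U^{(3)}$ inside any prescribed neighborhoods of the diagonals. The result follows by applying Theorem~\ref{thm:main} to these domains.
\end{proof}

\begin{remark}
If $b=e$, the Bianchi identity is vacuous, and condition (2) says that $\A$ is flat. If $G$ is abelian, $b$ is a function on $U^{(3)}$, and $\A$ drops out of \eqref{eq:affine}. What remains is the derivative in $y$, at $y=x$, of the cocycle identity
\[
b(y;z,w)\,b(x;y,w)=b(x;z,w)\,b(x;y,z).
\]
So Corollary~\ref{cor:germs} includes the flat and abelian cases treated by \cite{FK2025}.
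\end{remark}

The next two examples show that neither condition (3) nor the hypothesis on the slices can be omitted. In both, $S=\RR/\ZZ$, $b=e$, and $\A$ is a connection whose holonomy around the circle is $h\neq e$. Conditions (1) and (2) hold, and $E_{yz}$ is the restriction of $(Q,\A)$ to $U_y\cup U_z$.

\begin{example}
Let $U=\{\dist(x,y)<\rho\}$, with $0<\rho\leq1/2$. Every slice is an arc. If $\rho\leq1/3$, then for $(y,z)\in U$ the set $U_y\cup U_z$ is an arc of length less than $3\rho\leq1$. If $\rho>1/3$, then $(0,1/3)\in U$ and $U_0\cup U_{1/3}=S$. Hence $\A$ has a flat integral on $U$ if and only if $\rho\leq1/3$.
\end{example}

\begin{example}\label{ex:slices}
Let $U=\{\dist(x,y)<\epsilon\}\cup\{\dist(2x,y)<\epsilon\}$, with $\epsilon<1/8$. This domain is connected. Each slice has total length at most $4\epsilon$, so $U_y\cup U_z$ is a disjoint union of arcs, and condition (3) holds on each of them. If there were a flat integral on $U$, then \eqref{eq:reconstruct} along the path $(t,2t)$, $0\leq t\leq1$, would give $\A_d(hq,h^2q)=e$. But $\A_d(hq,h^2q)=h$.
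\end{example}

\section{Discrete Connections with Prescribed Curvature}

We now prescribe $b$ and leave the derivative free. The first step is to find a form of the Bianchi identity that mentions no connection.

\subsection{Product Domains}

Let $\A_d$ be a discrete connection on $S\times S$ with curvature $b$. Expanding by \eqref{eq:curv} and cancelling, we obtain, for $y=\pi r$,
\[
b(q;y,w)^{-1}\,b(q;z,w)\,b(q;y,z)=\A_d(q,r)^{-1}\,b(r;z,w)\,\A_d(q,r).
\]
Given $q$ and $y$, there is a point $r$ over $y$ with $\A_d(q,r)=e$. For this point,
\begin{equation}\label{eq:alg}
b(r;z,w)=b(q;y,w)^{-1}\,b(q;z,w)\,b(q;y,z)\qquad\text{for all }z,w .
\end{equation}

\begin{definition}
A discrete $2$-form $b$ satisfies the \textbf{algebraic Bianchi identity} on an open set $V\subset S$ if, for every $q$ over $V$ and every $y\in V$, there is a point $r$ over $y$ such that \eqref{eq:alg} holds for all $z,w\in V$.
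\end{definition}

No regularity of $r$ as a function of $q$ and $y$ is required. The essential point of the next theorem is that regularity is automatic.

\begin{theorem}\label{thm:product}
Let $b$ be a discrete $2$-form on $S\times S$ that satisfies the algebraic Bianchi identity on $S$. Fix a point $q_0$ over $x_0$, and put $\beta(z,w)=b(q_0;z,w)$. Let $Z\subset G$ be the centralizer of all the values of $\beta$, and let
\[
P=\{r\in Q\mid b(r;z,w)=\beta(\pi r,w)^{-1}\beta(z,w)\,\beta(\pi r,z)\text{ for all }z,w\in S\}.
\]
\begin{enumerate}
\item The set $P$ is a smooth principal $Z$-subbundle of $Q$ that contains $q_0$.
\item Discrete connections on $S\times S$ with curvature $b$ correspond bijectively to smooth sections $\sigma$ of $P$ with $\sigma(x_0)=q_0$, by
\begin{equation}\label{eq:sigma}
\A_d(g\sigma(y),h\sigma(z))=h\,\beta(y,z)\,g^{-1}.
\end{equation}
\end{enumerate}
In particular, $b$ is a curvature if and only if $P$ is trivial, which is the case when $S$ is contractible. Any two discrete connections on $S\times S$ with curvature $b$ are gauge equivalent.
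\end{theorem}

\begin{proof}
By hypothesis $P$ meets every fiber, and $q_0\in P$ because $\beta(x_0,\cdot)=e$.

\emph{Step 1: the fibers of $P$.} For any $r\in Q$, define
\[
m(r;w)=b(r;x_0,\pi r)\,b(r;x_0,w)^{-1},\qquad c(r;z,w)=m(r;w)\,b(r;z,w)\,m(r;z)^{-1}.
\]
These functions are smooth, and $c(gr;z,w)=g\,c(r;z,w)\,g^{-1}$. If $r\in P$ lies over $y$, then $b(r;x_0,w)=\beta(y,w)^{-1}\beta(y,x_0)$, and in particular $b(r;x_0,y)=\beta(y,x_0)$. Hence $m(r;w)=\beta(y,w)$, and
\begin{equation}\label{eq:constant}
c(r;z,w)=\beta(z,w)\qquad\text{for all }z,w .
\end{equation}
If $r\in P$ and $gr$ also satisfies \eqref{eq:constant}, then $g\in Z$. Conversely, $ZP=P$ by the definition of $P$. As $P$ meets every fiber, it follows that $P$ is exactly the set of solutions of \eqref{eq:constant}, and that its fibers are $Z$-orbits.

\emph{Step 2: smoothness.} Let $\tau$ be a section of $Q$ over a coordinate ball $W$. By Step 1, for each $y\in W$ there is a unique coset $F(y)=gZ\in G/Z$ such that
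\begin{equation}\label{eq:coset}
c(\tau(y);z,w)=g\,\beta(z,w)\,g^{-1}\qquad\text{for all }z,w,
\end{equation}
and then $g^{-1}\tau(y)\in P$. It suffices to prove that $F$ is smooth. Indeed, $Z$ is closed, so local sections of $G\to G/Z$ then give smooth local sections of $Q$ with values in $P$, and assertion (1) follows.

Since $\g$ is finite-dimensional, we can choose finitely many values $\beta_i=\beta(z_i,w_i)$, $1\leq i\leq N$, whose common centralizer $Z'\supset Z$ has the same Lie algebra as $Z$. The map
\[
y\longmapsto\bigl(c(\tau(y);z_i,w_i)\bigr)_{i=1}^N\in G^N
\]
is smooth, and takes values in the orbit of $(\beta_i)$ under simultaneous conjugation. Orbits of Lie group actions are initial submanifolds: a smooth map with values in an orbit is smooth as a map to the corresponding homogeneous space \citep[\S5.14]{KMS1993}. So the image $F':W\to G/Z'$ of $F$ is smooth.

The projection $G/Z\to G/Z'$ is a covering with countable fibers. As $W$ is a ball, $F'$ has countably many smooth lifts $F_j$, and for each $y$ exactly one of them satisfies $F_j(y)=F(y)$. The set $W_j$ on which $F_j=F$ is closed in $W$, since for each $(z,w)$ both sides of \eqref{eq:coset}, with $gZ=F_j(y)$, are continuous in $y$. By the theorem of \cite{Sierpinski1918}, a compact interval cannot be partitioned into countably many nonempty closed sets unless there is only one of them. Applying this to segments in $W$ shows that $W=W_j$ for some $j$. Thus $F$ is smooth.

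\emph{Step 3: sections.} Given $\sigma$, formula \eqref{eq:sigma} defines a discrete connection, because $\beta(y,y)=e$. Its curvature at $(\sigma(y);z,w)$ is $\beta(y,w)^{-1}\beta(z,w)\beta(y,z)$. This equals $b(\sigma(y);z,w)$, since $\sigma(y)\in P$. By equivariance the curvature is $b$ everywhere. The section is recovered from the equation $\A_d(q_0,\sigma(y))=e$.

Conversely, let $\A_d$ have curvature $b$, and define a smooth section $\sigma$ by this equation. Then $\sigma(x_0)=q_0$, and $\sigma$ takes values in $P$ by \eqref{eq:alg}. Equation \eqref{eq:curv} gives $\beta(y,z)=\A_d(\sigma(y),\sigma(z))$, which is \eqref{eq:sigma}.

Finally, any section of $P$ can be translated by an element of $Z$ so as to pass through $q_0$. Given two sections $\sigma$ and $\sigma'$, the gauge transformation $g\sigma(y)\mapsto g\sigma'(y)$ carries one discrete connection to the other, by \eqref{eq:sigma}.
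\end{proof}

\subsection{Germs Along the Diagonal}

Let $b$ be a germ of discrete $2$-form. Write $\Omega^j_b$ for the space of tensorial $j$-forms $\alpha$ such that
\[
\Ad_{b(q;y,z)}\alpha_q=\alpha_q
\]
for all $(\pi q,y,z)$ in some neighborhood of the diagonal.

\begin{theorem}\label{thm:global}
The following conditions are equivalent.
\begin{enumerate}
\item Every point of $S$ has a neighborhood on which $b$ satisfies the algebraic Bianchi identity.
\item Every point of $S$ has a neighborhood $V$ such that $b$ is the curvature of a discrete connection on $V\times V$.
\item There is a connection $\A$ on $Q$ such that $(\A,b)$ satisfies \eqref{eq:bianchi} near the diagonal.
\end{enumerate}
Assume these conditions, and fix $\A$ as in (3). Then $\Phi=\B-\lambda(b)$ lies in $\Omega^2_b$, and the germs of discrete connections with curvature $b$ correspond bijectively to the solutions $\alpha\in\Omega^1_b$ of
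\begin{equation}\label{eq:MC}
\Phi+d^\A\alpha-[\alpha,\alpha]=0 .
\end{equation}
The germ corresponding to $\alpha$ has derivative $\A+\alpha$. Any two of these germs are gauge equivalent near each point of $S$.
\end{theorem}

\begin{proof}
To see that (1) implies (2), apply Theorem~\ref{thm:product} over a small ball.

Assume (2). Choose a locally finite cover by such sets $V_i$, and a subordinate partition of unity $\rho_i$. By Proposition~\ref{prop:necessity}, there are connections $\A_i$ over $V_i$ that satisfy \eqref{eq:affine} on $V_i^3$. Since \eqref{eq:affine} is pointwise affine in the connection, $\A=\sum_i(\rho_i\circ\pi)\A_i$ satisfies it at every $(\pi q,y,z)$ such that $y,z\in V_i$ whenever $\pi q\in\operatorname{supp}\rho_i$. By local finiteness, these triples form a neighborhood of the diagonal. This proves (3).

Assume (3), and let $V$ be a connected open set such that \eqref{eq:bianchi} holds on $V^3$. Given $q$ over $V$ and $y\in V$, join $\pi q$ to $y$ by a path in $V$. Let $q(t)$, $0\leq t\leq1$, be its $\A^y$-horizontal lift from $q$, and put $r=q(1)$. For $z,w\in V$, let
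\[
u_z(t)=b(q(t);y,z),\qquad u(t)=b(q(t);z,w).
\]
The Bianchi identity gives
\[
\dot u_z=\A^z(\dot q)\,u_z,\qquad \dot u=\A^w(\dot q)\,u-u\,\A^z(\dot q).
\]
Hence $u_w^{-1}u\,u_z$ is constant. As $u_z(1)=u_w(1)=e$, equating its values at $t=1$ and $t=0$ gives \eqref{eq:alg}. The point $r$ does not depend on $z$ or $w$, so (1) holds.

Now fix $\A$ as in (3). Lemma~\ref{lem:defect} shows that $\Phi\in\Omega^2_b$. By \eqref{eq:affine}, the pair $(\A+\alpha,b)$ satisfies the Bianchi identity near the diagonal if and only if $\alpha\in\Omega^1_b$. By \eqref{eq:shift}, the curvature of $\A+\alpha$ equals $\lambda(b)$ if and only if \eqref{eq:MC} holds. The bijection therefore follows from Corollary~\ref{cor:germs}. The last assertion is Theorem~\ref{thm:product}, applied over a small ball.
\end{proof}

\paragraph{Irreducible Curvature.}
Equation \eqref{eq:MC} becomes linear when the centralizer of $b$ is as small as possible. Let $\cen$ be the center of $\g$. The identity component of $G$ acts trivially on $\cen$, so the associated bundle $\tilde\cen=Q\times_G\cen$ is canonically flat.

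\begin{definition}
The germ $b$ is \textbf{irreducible} if, for every $q\in Q$, any $\xi\in\g$ that is fixed by $\Ad_{b(q;y,z)}$ for all $(y,z)$ near $(\pi q,\pi q)$ lies in $\cen$.
\end{definition}

\begin{corollary}\label{cor:irreducible}
Let $b$ be irreducible, and satisfy the conditions of Theorem~\ref{thm:global}. Then $\Phi$ is a closed $\tilde\cen$-valued $2$-form, whose class $o(b)\in H^2(S;\tilde\cen)$ depends only on $b$. A germ of discrete connection with curvature $b$ exists if and only if $o(b)=0$. In that case, these germs form an affine space over the closed $\tilde\cen$-valued $1$-forms. In particular, if $\cen=0$, there is exactly one.
\end{corollary}

\begin{proof}
Near the diagonal, $b$ takes values in the identity component of $G$. Together with irreducibility, this shows that $\Omega^j_b$ consists precisely of the tensorial $\cen$-valued forms. On these, every covariant exterior derivative equals $d$. By Lemma~\ref{lem:defect}, $\Phi$ is locally the curvature of a connection $\A^z$, so the classical Bianchi identity gives $d\Phi=0$. Replacing $\A$ by $\A+\alpha$, with $\alpha\in\Omega^1_b$, replaces $\Phi$ by $\Phi+d\alpha$. Finally, \eqref{eq:MC} reads $\Phi+d\alpha=0$.
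\end{proof}

\begin{remark}\label{rem:flat}
At the other extreme, if $b=e$, then $\Omega^1_b$ contains all tensorial $1$-forms, and \eqref{eq:MC} asks for a flat connection on $Q$. So local solvability does not imply global solvability, as the Hopf bundle shows. Any global criterion valid for all $b$ must include the problem of deciding which bundles are flat.
\end{remark}

\section{Computational Aspects}

In applications, one starts with a continuous connection and has to choose an integral. We describe all the choices, and then examine how much of the choice is visible in the curvature. Fix a Riemannian metric on $S$.

\subsection{The Integrals of a Continuous Connection}\label{subsec:integrals}

\paragraph{Radial Coordinates.}
Given a connection $\A$, a point $q$ over $x$, and a small vector $v\in T_xS$, let $\Pi(q,v)$ be the parallel transport of $q$ along the geodesic $\exp_x(tv)$, $0\leq t\leq1$. The use of this transport to compare nearby fibers is a standard construction.

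\begin{proposition}\label{prop:radial}
The formula
\begin{equation}\label{eq:radial}
\A_d(q,h\,\Pi(q,v))=h\exp f(q,v)
\end{equation}
is a bijection between germs of integrals of $\A$ and germs, along $v=0$, of smooth $\g$-valued functions $f$ such that
\[
f(gq,v)=\Ad_gf(q,v),\qquad f(q,0)=0,\qquad D_2f(q,0)=0 .
\]
The choice $f=0$ gives the only germ of integral whose curvature equals $e$ at all triples $(q;\exp_x(tv),\exp_x(t'v))$, with $v$ small and $t,t'\in[0,1]$.
\end{proposition}

\begin{proof}
The map $(q,v,h)\mapsto(q,h\Pi(q,v))$ parametrizes the pairs lying over a neighborhood of the diagonal. So germs of discrete connections correspond, by \eqref{eq:radial}, to germs $f$ with the first two properties. The derivative equals $\A$ if and only if it vanishes on $\A$-horizontal vectors. These are the initial velocities of the curves $\Pi(q,tv)$, which gives the third property.

If $f=0$, the curvature is trivial on the stated triples, because parallel transports along parts of one geodesic compose. Conversely, apply \eqref{eq:reconstruct} with $x(t)=x$ and $y(t)=\exp_x(tv)$. It becomes
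\begin{equation}\label{eq:ray}
k^{-1}\dot k=-D_3b(q;y,y)\,\dot y,\qquad k(t)=\exp f(q,tv).
\end{equation}
If the curvature is trivial on the stated triples, the right-hand side of the first equation vanishes, and so $f=0$.
\end{proof}

\paragraph{Prescribed Domains.}
Whether an integral exists on a given domain is a topological question, whose answer does not depend on the connection.

\begin{proposition}\label{prop:domain}
For any domain $U$, the following are equivalent.
\begin{enumerate}
\item The pullbacks of $Q$ by the two projections $U\to S$ are isomorphic.
\item There is a discrete connection on $U$.
\item Every connection on $Q$ has an integral on $U$.
\end{enumerate}
If $\A_d$ is an integral of $\A$ on $U$, all the integrals of $\A$ on $U$ are given, each once, by $\A_d(q,r)\,\nu(q,\pi r)$. Here $\nu$ ranges over the smooth $G$-valued maps with $\nu(gq,y)=g\nu(q,y)g^{-1}$, $\nu(q,\pi q)=e$, and $D_2\nu(q,\pi q)=0$.
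\end{proposition}

\begin{proof}
An isomorphism as in (1) amounts to a smooth map $H:(\pi,\pi)^{-1}(U)\to G$ with $H(gq,hr)=hH(q,r)g^{-1}$, the point $q$ being sent to $H(q,r)^{-1}r$. Given $H$, the map $H(q,r)H(q,q)^{-1}$ is a discrete connection. Hence (1) and (2) are equivalent, and clearly (3) implies (2).

Any two discrete connections on $U$ are related by $\A_d'(q,r)=\A_d(q,r)\nu(q,\pi r)$, for a unique map $\nu$ with the first two stated properties, and every such $\nu$ occurs. The derivative changes by $D_2\nu(q,\pi q)\circ\pi_*$, which proves the last assertion. Using a cutoff function, choose a smooth map $v(x,y)\in T_xS$ on $S\times S$ that equals $\exp_x^{-1}(y)$ near the diagonal. Then $\nu(q,y)=\exp\alpha_q(v(\pi q,y))$ changes the derivative by any prescribed tensorial $1$-form $\alpha$. So (2) implies (3).
\end{proof}

\subsection{Order of Approximation}

The accuracy with which one integral approximates another can be read from their curvatures.

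\begin{corollary}
Two discrete connections with the same derivative have the same $m$-jet along the diagonal if and only if their curvatures have the same $m$-jet along the diagonal.
\end{corollary}

\begin{proof}
One implication is immediate from \eqref{eq:curv}. Conversely, if the curvatures have the same $m$-jet, the two functions $D_3b(q;y,y)\dot y$ in \eqref{eq:ray} differ by $O(|v|^{m+1})$, locally uniformly in $q$. By Gronwall's inequality, so do the two values of $k(1)$. The claim follows from \eqref{eq:radial}.
\end{proof}

\subsection{Generic Discrete Connections}

Let $\A_d$ have derivative $\A$ and radial function $f$. The Taylor coefficients of $f(q,\cdot)$ at $v=0$, in degrees $2$ to $K$, form a section $J_Kf$ of the vector bundle
\[
\Hom\Bigl(\,\bigoplus_{j=2}^K\Sym^jTS,\ \tilde\g\Bigr),\qquad \tilde\g=Q\times_G\g .
\]
Every section occurs, since we may add to $f$ any equivariant polynomial in $v$ with terms of these degrees.

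\begin{theorem}\label{thm:generic}
If $J_Kf$ is surjective at every point of $S$, then the curvature of $\A_d$ is irreducible. For $K\geq n+\dim G+1$, the everywhere surjective sections form an open and dense set in the Whitney $C^\infty$ topology.

If $\g$ has trivial center and $J_Kf$ is everywhere surjective, then $\A_d$ is the only discrete connection with its curvature, both as a germ and on any connected domain on which it is defined.
\end{theorem}

\begin{proof}
Let $\xi$ be fixed by $\Ad_{b(q;y,z)}$ for all $(y,z)$ near $(\pi q,\pi q)$. Differentiating in $z$ shows that $\xi$ commutes with the values of $D_3b(q;y,y)$. By \eqref{eq:ray}, for small $v$,
\[
\frac{d}{dt}\Ad_k\xi=\Ad_k[k^{-1}\dot k,\xi]=0 .
\]
So $\exp f(q,v)$ fixes $\xi$. Since $f(q,v)$ is small, this implies $[f(q,v),\xi]=0$. Hence $\xi$ commutes with all Taylor coefficients of $f(q,\cdot)$. If these span $\g$, then $\xi\in\cen$.

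The bundle $\bigoplus_{j=2}^K\Sym^jTS$ has rank $N\geq K-1$. The linear maps $\RR^N\to\g$ that are not surjective form a closed set. It is a finite union of submanifolds, indexed by rank, each of codimension at least $N-\dim G+1>n$. By the transversality theorem, the sections avoiding this set are dense, and they form an open set because it is closed.

Finally, suppose that $\cen=0$. By Corollary~\ref{cor:irreducible}, the curvature determines the germ of $\A_d$, and therefore its derivative. Proposition~\ref{prop:reconstruct} then determines $\A_d$ on any connected domain.
\end{proof}

\begin{example}\label{ex:line}
Let $Q=\RR\times\SO(3)$, let $\xi_1,\xi_2,\xi_3$ be a basis of $\mathfrak{so}(3)$, and put
\[
\A_d((x,g),(y,h))=h\exp\bigl((y-x)^2\xi_1+(y-x)^3\xi_2+(y-x)^4\xi_3\bigr)g^{-1}.
\]
The derivative is the trivial connection, and $J_4f$ is surjective. So $\A_d$ is the only discrete connection with its curvature $b$. On the other hand, the base is one-dimensional, so every connection on $Q$ satisfies $\lambda(b)=\B=0$. Thus, for nonabelian groups, a connection that is compatible with a genuine discrete curvature need not have an integral with that curvature. Here, every connection but one fails the Bianchi identity.
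\end{example}

\section{Conclusions and Future Work}

For an arbitrary structure group, a germ of discrete connection is equivalent to a continuous connection together with a germ of discrete $2$-form, subject to two explicit identities. On a domain with connected slices, the additional obstruction is the holonomy of the bundles $E_{yz}$. We have also characterized discrete curvatures locally, without reference to a connection, and have shown that when the Lie algebra has no center, the curvature is generically a complete description of the discrete connection.

Two limitations remain. On a connected domain with disconnected slices, equation \eqref{eq:reconstruct} still provides the only candidate for an integral, but the conditions of Theorem~\ref{thm:main} do not guarantee that it is one (Example~\ref{ex:slices}). Also, when the curvature alone is prescribed and is not irreducible, we have reduced global existence to equation \eqref{eq:MC}, but have not decided when that equation is solvable. By Remark~\ref{rem:flat}, this question contains the existence problem for flat connections.

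It would be of interest to compute the slice connections of the discrete mechanical connection associated with a discrete Lagrangian, and to use \eqref{eq:reconstruct} to compare the geometric phases of a variational integrator with those of the system that it approximates.

\begin{thebibliography}{99}

\bibitem[Cabrera et~al.(2020)]{CMS2020}
A.~Cabrera, I.~M\u{a}rcu\c{t}, and M.~A. Salazar.
\newblock On local integration of Lie brackets.
\newblock \emph{J. Reine Angew. Math.}, 760:267--293, 2020.

\bibitem[Crainic(2003)]{Crainic2003}
M.~Crainic.
\newblock Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes.
\newblock \emph{Comment. Math. Helv.}, 78:681--721, 2003.

\bibitem[DeTurck and Talvacchia(1987)]{DT1987}
D.~DeTurck and J.~Talvacchia.
\newblock Connections with prescribed curvature.
\newblock \emph{Ann. Inst. Fourier}, 37(4):29--44, 1987.

\bibitem[Eilenberg and MacLane(1947)]{EM1947}
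S.~Eilenberg and S.~MacLane.
\newblock Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel.
\newblock \emph{Ann. of Math.}, 48:326--341, 1947.

\bibitem[Fern\'andez et~al.(2021)]{FJZ2021}
J.~Fern\'andez, M.~Juchani, and M.~Zuccalli.
\newblock Discrete connections on principal bundles: abelian group case.
\newblock arXiv:2109.08928, 2021.

\bibitem[Fern\'andez et~al.(2022)]{FJZ2022}
J.~Fern\'andez, M.~Juchani, and M.~Zuccalli.
\newblock Discrete connections on principal bundles: the discrete Atiyah sequence.
\newblock \emph{J. Geom. Phys.}, 172, 2022.

\bibitem[Fern\'andez and Kordon(2025)]{FK2025}
J.~Fern\'andez and F.~Kordon.
\newblock The integration problem for principal connections.
\newblock \emph{J. Geom. Phys.}, article 105566, 2025. arXiv:2407.13614.

\bibitem[Fern\'andez and Zuccalli(2013)]{FZ2013}
J.~Fern\'andez and M.~Zuccalli.
\newblock A geometric approach to discrete connections on principal bundles.
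\newblock \emph{J. Geom. Mech.}, 5:433--444, 2013. arXiv:1311.0260.

\bibitem[Kobayashi and Nomizu(1963)]{KN1963}
S.~Kobayashi and K.~Nomizu.
\newblock \emph{Foundations of Differential Geometry}, volume~1.
\newblock Wiley, 1963.

\bibitem[Kock(1996)]{Kock1996}
A.~Kock.
\newblock Combinatorics of curvature, and the Bianchi identity.
\newblock \emph{Theory Appl. Categ.}, 2:69--89, 1996.

\bibitem[Kol\'a\v{r} et~al.(1993)]{KMS1993}
I.~Kol\'a\v{r}, P.~W. Michor, and J.~Slov\'ak.
\newblock \emph{Natural Operations in Differential Geometry}.
\newblock Springer-Verlag, 1993.

\bibitem[Kubarski and Teleman(2007)]{KT2007}
J.~Kubarski and N.~Teleman.
\newblock Linear direct connections.
\newblock \emph{Banach Center Publ.}, 76:425--436, 2007.

\bibitem[Leok et~al.(2005)Leok, Marsden, and Weinstein]{LMW2005}
M.~Leok, J.~E. Marsden, and A.~D. Weinstein.
\newblock A discrete theory of connections on principal bundles.
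\newblock arXiv:math/0508338, 2005.

\bibitem[Sierpi\'nski(1918)]{Sierpinski1918}
W.~Sierpi\'nski.
\newblock Un th\'eor\`eme sur les continus.
\newblock \emph{T\^ohoku Math. J.}, 13:300--303, 1918.

\bibitem[Wu and Yang(1975)]{WY1975}
T.~T. Wu and C.~N. Yang.
\newblock Some remarks about unquantized non-Abelian gauge fields.
\newblock \emph{Phys. Rev. D}, 12:3843--3844, 1975.

\end{thebibliography}

\end{document}
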